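\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{dfn*}{Definition}

\newcommand\dR{\mathbb R}
\newcommand\dC{\mathbb C}
\newcommand\dN{\mathbb N}
\newcommand\sS{\mathfrak S}
\newcommand\fra{\mathfrak a}
\newcommand\frb{\mathfrak b}
\newcommand\cE{\mathcal E}
\newcommand\cH{\mathcal H}
\newcommand\cK{\mathcal K}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cR{\mathcal R}
\newcommand\cW{\mathcal W}
\newcommand\eps{\varepsilon}
\newcommand\Oi{\Omega_{\rm i}}
\newcommand\Oe{\Omega_{\rm e}}
\newcommand\Af{A_{\rm free}}
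\DeclareMathOperator\dom{dom}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Real{Re}

\begin{document}

\title[Resolvent power differences on Lipschitz hypersurfaces]
{Resolvent power differences for Schr\"odinger operators with $\delta$ and
$\delta'$-potentials on Lipschitz hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schr\"odinger operators with $\delta$ and $\delta'$-potentials on the boundary
of a bounded Lipschitz domain in $\dR^n$ are compared with the unperturbed
operator. For every $l\in\dN$ the difference of the $l$th resolvent powers is
shown to lie in the weak Schatten--von Neumann class of order $\frac{n-1}{2l+1}$
and $\frac{n-1}{2l}$, respectively. No smoothness of the background potential or
of the interaction strengths is required. Under the same hypotheses Weyl
asymptotics with explicit constants are proved for the singular values and for the
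eigenvalues of each sign. The results extend to divergence form operators with
rough coefficients, and they include the asymptotics for the Neumann and Dirichlet
operators on an arbitrary bounded Lipschitz domain. The proofs use an iteration of
the Caccioppoli and Poincar\'e inequalities and a blow-up at tangent planes.
\end{abstract}

\maketitle

\section{Introduction}

The effect of a surface interaction on a Schr\"odinger operator can be measured by
the singular values of the differences of resolvent powers. For smooth data their
decay is governed by the dimension of the surface, and it improves with the power.
We show that neither the rate of decay nor the leading coefficient has anything to
do with smoothness. This introduction contains the definition of the operators,
the main results in the form of Theorems~A--C, and a comparison with earlier work.

Let $\Oi\subset\dR^n$, $n\ge2$, be a bounded Lipschitz domain with boundary
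$\Sigma$ and surface measure $\sigma$, and let $\Oe=\dR^n\setminus\overline{\Oi}$.
We write $u=u_{\rm i}\oplus u_{\rm e}$ for functions on $\dR^n$, and gradients are
taken in $\dR^n\setminus\Sigma$. The potential $V$ is real and measurable, and we
only assume that for every $\eps>0$ there is a $C_\eps$ with
\begin{equation}\label{hypV}
 \int_{\dR^n}|V||u|^2\le\eps\|\nabla u\|^2+C_\eps\|u\|^2,\qquad u\in H^1(\dR^n).
\end{equation}
Every bounded potential is admissible, and so are Coulomb singularities located on
$\Sigma$. We also fix an exponent $q$ with
\begin{equation}\label{hypq}
 1<q<\infty,\qquad q\ge n-1 .
\end{equation}

\begin{dfn*}
Let $\alpha$ and $\beta$ be real functions with $\alpha,1/\beta\in L^q(\Sigma)$.
Then $A_{\delta,\alpha}$ and $A_{\delta',\beta}$ are the self-adjoint operators in
$L^2(\dR^n)$ associated with the closed semi-bounded forms
\begin{align*}
 &\|\nabla u\|^2+\int_{\dR^n}V|u|^2-\int_\Sigma\alpha|u|^2\,d\sigma,
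 &&u\in H^1(\dR^n),\\
 &\|\nabla u\|^2+\int_{\dR^n}V|u|^2-\int_\Sigma\beta^{-1}|u_{\rm e}-u_{\rm i}|^2\,d\sigma,
 &&u\in H^1(\Oi)\oplus H^1(\Oe),
\end{align*}
respectively. The unperturbed operator is $\Af=A_{\delta,0}$.
\end{dfn*}

If $\Sigma$ is $C^\infty$ and $V,\alpha,1/\beta$ are bounded, these are the operators
of Behrndt, Langer and Lotoreichik; see \cite[Propositions~3.7 and 3.15]{BLL}.
Their Theorem~D gives the two inclusions below in that setting, provided that $V$
has $2l-2$ bounded derivatives near $\Sigma$. Our first result removes all these
smoothness assumptions. Here $\sS_{p,\infty}$ is the class of compact operators
with singular values $s_k=O(k^{-1/p})$.

\begin{thmA}
The following statements hold for every $l\in\dN$.
\begin{itemize}
\item[(i)] For all $\lambda\in\rho(A_{\delta,\alpha})\cap\rho(\Af)$,
\begin{equation}\label{Dd}
 (A_{\delta,\alpha}-\lambda)^{-l}-(\Af-\lambda)^{-l}\in\sS_{\frac{n-1}{2l+1},\infty}.
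\end{equation}
\item[(ii)] For all $\lambda\in\rho(A_{\delta',\beta})\cap\rho(\Af)$,
\begin{equation}\label{Ddp}
 (A_{\delta',\beta}-\lambda)^{-l}-(\Af-\lambda)^{-l}\in\sS_{\frac{n-1}{2l},\infty}.
\end{equation}
\end{itemize}
Consequently both pairs have complete wave operators in every dimension.
\end{thmA}

The second result gives the exact asymptotics. For $\theta\in\{0,1\}$ let
$G_{l,\theta}$ be the integral operator in $L^2(0,\infty)$ with kernel
\begin{equation}\label{Gdef}
 \frac{(-\partial_\kappa)^{l-1}}{(l-1)!}
 \Bigl[\kappa^{-(1+\theta)/2}e^{-\sqrt\kappa\,(s+t)}\Bigr],\qquad s,t>0,
\end{equation}
evaluated at $\kappa=1$. It is self-adjoint of rank $l$, with $\lceil l/2\rceil$
positive and $\lfloor l/2\rfloor$ negative eigenvalues (Lemma~\ref{lem:G}). For
$l=1$ the non-zero eigenvalue is $\frac12$. The non-zero eigenvalues of $G_{2,0}$
are $\frac18(2\pm\sqrt5)$, and those of $G_{2,1}$ are $\frac18(3\pm\sqrt{10})$. Put
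\[
 c^\pm_{l,\theta}=\frac{\omega_{n-1}}{(2\pi)^{n-1}}\,
 \tr\,(G_{l,\theta})_\pm^{\frac{n-1}{2l+\theta}},
\]
where $\omega_{n-1}$ is the volume of the unit ball in $\dR^{n-1}$ and
$t_\pm=\max\{\pm t,0\}$. For a compact self-adjoint $T$ let $\lambda_k^\pm(T)$ be
the $k$th largest positive eigenvalue of $\pm T$, or zero if there are fewer than $k$.

\begin{thmB}
Let $l\in\dN$, and let $D$, $p$ and $C_\pm$ be given by one of the following.
\begin{itemize}
\item[(i)] $D$ is the operator in \eqref{Dd}, $p=\frac{n-1}{2l+1}$, and
\[
 C_\pm=2^{-p}\int_\Sigma\bigl(c^\pm_{l,1}\,\alpha_+^p+c^\mp_{l,1}\,\alpha_-^p\bigr)\,d\sigma .
\]
\item[(ii)] $D$ is the operator in \eqref{Ddp}, $p=\frac{n-1}{2l}$, and
$C_\pm=c^\pm_{l,0}\,\sigma(\Sigma)$.
\end{itemize}
Then
\begin{equation}\label{weyl}
 \lim_{k\to\infty}k\,s_k(D)^p=C_++C_-
 \quad\text{and, for real $\lambda$,}\quad
 \lim_{k\to\infty}k\,\lambda_k^\pm(D)^p=C_\pm .
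\end{equation}
\end{thmB}

Thus the classes in Theorem~A are optimal for each individual choice of the data,
apart from the trivial case $\alpha=0$. The same proof applies to the classical
comparison of boundary conditions.

\begin{thmC}
Let $A_{\rm N}$ and $A_{\rm D}$ be the Neumann and Dirichlet realizations of
$-\Delta+V$ in the bounded Lipschitz domain $\Oi$, let $l\in\dN$ and
$\lambda\in\rho(A_{\rm N})\cap\rho(A_{\rm D})$. Then
$D=(A_{\rm N}-\lambda)^{-l}-(A_{\rm D}-\lambda)^{-l}$ satisfies \eqref{weyl} with
$p=\frac{n-1}{2l}$ and $C_\pm=c^\pm_{l,0}\,\sigma(\Sigma)$.
\end{thmC}

Estimates of this type originate with Birman \cite{B62}. For smooth boundary value
problems the asymptotics are due to Birman and Solomyak \cite{BS80} and to Grubb
\cite{G84}. For $l=1$, Grubb \cite{G14} later admitted coefficients in $W^{1,r}$,
$r>n$, and a class of boundaries containing $C^{3/2+\eps}$; related problems with
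piecewise smooth boundaries are treated in \cite{Su99}. Behrndt, Grubb, Langer and
Lotoreichik \cite{BGLL} proved the singular value asymptotics of Theorem~B for
$l=1$ and $C^\infty$ data, together with remainder estimates, which we do not obtain.
Both kinds of interaction on Lipschitz hypersurfaces were studied in \cite{BEL}.

The closest recent work is that of Rozenblum \cite{R26}. He perturbs elliptic
operators with smooth coefficients by singular measures with unbounded densities,
leaving the form domain unchanged. He obtains sharp estimates for differences of
resolvents and of their powers, and asymptotics for measures on Lipschitz
hypersurfaces. His setting also includes fractal supports, which ours does not.
We therefore claim no novelty for parts (i) of Theorems~A and~B when the
coefficients are smooth. What is new there is that all powers $l$ are covered for
rough coefficients. In parts (ii) and in Theorem~C the form domains differ. For
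general Lipschitz $\Sigma$ we know of no earlier proof of these asymptotics, even
for $V=0$ and $l=1$, nor of the corresponding estimates for $l\ge2$. (The abstract
\cite{Rt} mentions applications to $\delta'$-type potentials, but states no
hypotheses.) The Weyl law for the Steklov problem on Lipschitz domains, a related
question, was proved in \cite{R23} by approximation with smooth problems.

In \cite{BLL} the decay of the singular values comes from the fact that traces of
functions in the range of a resolvent power lie in Sobolev spaces of high order on
$\Sigma$. This is not available here. Instead we show that, if $f$ satisfies
$O(r^{1-n})$ suitable linear conditions, then the $L^2$-norm of $A^{-l}f$ over the
$r$-neighbourhood of $\Sigma$ is $O(r^{2l})\|f\|$. The idea of alternating the
Caccioppoli and Poincar\'e inequalities is borrowed from low rank approximation in
numerical analysis, see Bebendorf and Hackbusch \cite{BH03} and Babu\v ska and Lipton
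\cite{BL11}. We apply it on dyadic layers around $\Sigma$ and to
$A^{-1}f,\dots,A^{-l}f$ simultaneously. For the asymptotics we move $\lambda$ to
$-h^{-2}$, which makes the problem local at scale $h$, and compute traces by
passing to tangent planes. Comparison with half-spaces was used for heat traces
and Riesz means on Lipschitz domains by Brown \cite{Br93} and by Frank and Larson
\cite{FL}.

Section~\ref{sec:pre} collects facts on singular values and Sobolev spaces. In
Section~\ref{sec:op} we introduce a class of divergence form operators with
interface conditions, which contains all operators above, and prove the estimate
near $\Sigma$. Theorem~A is a special case of Theorem~\ref{thm:est} and
Corollary~\ref{cor:wave}, where the principal coefficients are merely bounded and
measurable. Theorems~B and~C follow from Theorem~\ref{thm:asy}.

\section{Preliminaries}\label{sec:pre}

This section provides the operator theoretic and function theoretic tools. From
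now on $d=n-1$, and $\|\cdot\|_U$ is the norm of $L^2(U)$, with $U=\dR^n$ omitted.

\subsection{$\sS_{p,\infty}$-classes and counting functions}

We refer to \cite[Chapters~9 and 11]{BS87} for the following facts. For a bounded
operator $T$ between Hilbert spaces let $s_k(T)$ be its distance to the operators
of rank less than $k$. Then $T$ is compact if and only if $s_k(T)\to0$, and in that
case the $s_k(T)$ are its singular values. One has
\[
 s_{j+k-1}(S+T)\le s_j(S)+s_k(T),\qquad s_{j+k-1}(ST)\le s_j(S)s_k(T),
\]
and $\|T\|_{p,\infty}=\sup_kk^{1/p}s_k(T)$ is a quasi-norm on $\sS_{p,\infty}$.
If $\cL_1,\cL_2$ are closed subspaces of codimensions $k_1,k_2$, then
\begin{equation}\label{codim}
 s_{k_1+k_2+1}(T)\le\sup\bigl\{|(Tf,g)|:f\in\cL_1,\ g\in\cL_2,\ \|f\|=\|g\|=1\bigr\}.
\end{equation}
For $s>0$ let $N(s,T)=\#\{k:s_k(T)>s\}$ and, for self-adjoint $T$, let
$N_\pm(s,T)=\#\{k:\lambda_k^\pm(T)>s\}$. With $N_\bullet$ denoting any of the three
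functions,
\begin{equation}\label{fan}
 N_\bullet(s+t,S+T)\le N_\bullet(s,S)+N(t,T).
\end{equation}
The relations $k\,s_k(T)^p\to c$ as $k\to\infty$ and $s^pN(s,T)\to c$ as $s\to0$ are
equivalent, and likewise for $\lambda_k^\pm$ and $N_\pm$. The next lemma is a
well-known perturbation principle of Birman and Solomyak.

\begin{lem}\label{lem:BS}
Let $T$ and $T_j$ be compact, and self-adjoint if $N_\bullet=N_\pm$. Suppose that
$c_j=\lim_{s\to0}s^pN_\bullet(s,T_j)$ exists, that $c_j\to c$, and that
$b_j=\limsup_{s\to0}s^pN(s,T-T_j)\to0$. Then $\lim_{s\to0}s^pN_\bullet(s,T)=c$.
\end{lem}

\begin{proof}
Let $0<\eps<1$. By \eqref{fan} all limit points of $s^pN_\bullet(s,T)$ lie between
$(1+\eps)^{-p}c_j-\eps^{-p}b_j$ and $(1-\eps)^{-p}c_j+\eps^{-p}b_j$. Let
$j\to\infty$ and then $\eps\to0$.
\end{proof}

For self-adjoint operators $H,K$ and $\lambda\in\rho(H)\cap\rho(K)$ we write
\[
 D_l(\lambda)=(H-\lambda)^{-l}-(K-\lambda)^{-l}.
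\]
If $H,K\ge1$, then a telescoping sum gives
\begin{equation}\label{tele}
 D_l(0)=\sum_{i+j=l-1}T_{i,j},\qquad T_{i,j}=H^{-i}(H^{-1}-K^{-1})K^{-j},
 \quad i,j\in\dN_0.
\end{equation}
The following lemma is a quantitative version of \cite[Lemma~2.2]{BLL}.

\begin{lem}\label{lem:shift}
Let $H,K\ge1$ and $\theta\ge0$, and assume that
$T_{i,j}\in\sS_{d/(2(i+j+1)+\theta),\infty}$ for all $i,j\in\dN_0$. Let $l\in\dN$ and
$\mu=2l+\theta$. Then
\begin{equation}\label{shift0}
 D_l(\lambda)-D_l(0)\in\sS_{d/(\mu+2),\infty},\qquad\lambda\in\rho(H)\cap\rho(K),
\end{equation}
and there is a $C$ such that for all $t\ge0$
\begin{align}
 s_k\bigl(D_l(-t)\bigr)&\le Ck^{-\mu/d},&&k\in\dN,\label{shift1}\\
 s_k\bigl(D_l(-t)-D_l(0)\bigr)&\le Ctk^{-(\mu+2)/d},&&k\ge t^{d/2}.\label{shift2}
\end{align}
\end{lem}

\begin{proof}
Put $E_z=H(H-z)^{-1}$ and $F_z=K(K-z)^{-1}$. Then
$(H-z)^{-1}-(K-z)^{-1}=E_zT_{0,0}F_z$. Hence, for $z_1,\dots,z_m\in\rho(H)\cap\rho(K)$,
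\[
 \prod_{i=1}^m(H-z_i)^{-1}-\prod_{i=1}^m(K-z_i)^{-1}
 =\sum_{i=1}^mE_{z_1}\cdots E_{z_i}\,T_{i-1,m-i}\,F_{z_i}\cdots F_{z_m}.
\]
This operator lies in $\sS_{d/(2m+\theta),\infty}$. Its quasi-norm is bounded
uniformly for $z_1,\dots,z_m\le0$, since $E_z$ and $F_z$ are contractions for
$z\le0$. This proves \eqref{shift1}. Expanding
$H^{-l}=(I-\lambda H^{-1})^l(H-\lambda)^{-l}$, and similarly $K^{-l}$, we get
\[
 D_l(0)-D_l(\lambda)=\sum_{j=1}^l\binom lj(-\lambda)^j
 \bigl[H^{-j}(H-\lambda)^{-l}-K^{-j}(K-\lambda)^{-l}\bigr].
\]
The $j$th bracket is of the above form with $m=l+j$, so \eqref{shift0} follows. For
$\lambda=-t$ the $k$th singular value of the sum is at most
$Ck^{-\mu/d}\sum_{j=1}^l(tk^{-2/d})^j$, which gives \eqref{shift2}.
\end{proof}

\subsection{Sobolev spaces, traces and thin layers}

The Lipschitz condition means that $\Sigma$ is covered by finitely many
\emph{charts} $(O,\varphi)$. Here $O\subset\dR^n$ is open, $\varphi:\dR^d\to\dR$ is
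Lipschitz, and $\Oi\cap O=\{z\in O:z_n<\varphi(z')\}$ in suitable Cartesian
coordinates $z=(z',z_n)$. The outer unit normal $\nu$ exists almost everywhere.
For $r>0$ put
\[
 U_r=\{z:\dist(z,\Sigma)<r\},\qquad
 \chi_r(z)=\min\bigl\{1,\,(2-r^{-1}\dist(z,\Sigma))_+\bigr\}.
\]
Then $\chi_r=1$ on $U_r$, $\chi_r=0$ outside $U_{2r}$, and $|\nabla\chi_r|\le1/r$.
The volume of $U_r$ is at most $Cr$ for $r\le2$.

Let $\cH^1=H^1(\Oi)\oplus H^1(\Oe)$ with norm $\|u\|_1^2=\|u\|^2+\|\nabla u\|^2$, and
let $\tau u=(u_{\rm i}|_\Sigma,u_{\rm e}|_\Sigma)$. We use three standard facts on
Lipschitz domains, see \cite[Chapter~VI]{St70} and \cite[Sections~1.4, 1.5]{Gr85}.
First, there are extension operators $\cE_j:L^2(\Omega_j)\to L^2(\dR^n)$,
$j={\rm i,e}$, which are bounded in the $L^2$-norms and in the $H^1$-norms.
Second, $\tau:\cH^1\to H^{1/2}(\Sigma;\dC^2)$ is bounded, and
\begin{equation}\label{trace}
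 \|\tau u\|_\Sigma^2\le C\|u\|\,\|u\|_1,\qquad u\in\cH^1.
\end{equation}
Third, multiplication by $1_{\Oi}$ is bounded in $H^{1/4}(\dR^n)$. Since
$u=1_{\Oi}\cE_{\rm i}u_{\rm i}+(1-1_{\Oi})\cE_{\rm e}u_{\rm e}$, interpolation yields
\begin{equation}\label{quarter}
 \|u\|_{H^{1/4}(\dR^n)}\le C\|u\|^{3/4}\|u\|_1^{1/4},\qquad u\in\cH^1.
\end{equation}

The next estimate is known, cf.\ \cite[Section~2]{R23}; we include a short proof.

\begin{lem}\label{lem:cwikel}
Let $0\le w\in L^q(\Sigma)$ with $q$ as in \eqref{hypq}. Then
$w^{1/2}\tau:\cH^1\to L^2(\Sigma;\dC^2)$ satisfies
$s_k(w^{1/2}\tau)\le C\|w\|_{L^q}^{1/2}k^{-1/(2d)}$, where $C$ depends only on
$\Sigma$ and $q$.
\end{lem}

\begin{proof}
By the trace theorem and a partition of unity it suffices to consider
multiplication by $v\in L^{2q}(\dR^d)$, acting from the functions in $H^{1/2}(\dR^d)$
supported in a fixed ball into $L^2(\dR^d)$. We factor this map through
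$H^t(\dR^d)$ with $t=d/(2q)\le1/2$. The embedding satisfies $s_k\le Ck^{-(1/2-t)/d}$.
Cwikel's theorem \cite{Cw77} states that
$\|v\,g(-i\nabla)\|_{r,\infty}\le C\|v\|_{L^r}\|g\|_{L^{r,\infty}}$ for $2<r<\infty$.
With $r=2q$ and $g(\xi)=(1+|\xi|^2)^{-t/2}$ it shows that $v:H^t\to L^2$ satisfies
$s_k\le C\|v\|_{L^{2q}}k^{-t/d}$. The two bounds multiply to the assertion.
\end{proof}

\begin{lem}\label{lem:poincare}
For every $\eps>0$ there is a $C_\eps$ with the following property. For each
$r\in(0,1]$ there is a closed subspace $\cM_{\eps,r}\subset L^2(\dR^n)$ of codimension
at most $C_\eps r^{-d}$ such that
\[
 \|v\|_{U_r}\le\eps r\|v\|_1,\qquad v\in\cM_{\eps,r}\cap\cH^1.
\]
\end{lem}

\begin{proof}
Tile $\dR^n$ by congruent cubes of diameter $tr$, where $0<t\le1$. The cubes meeting
$U_r$ lie in $U_{2r}$, so their number is at most $Ct^{-n}r^{-d}$. Let $\cM_{\eps,r}$
consist of all $v$ such that $\cE_{\rm i}v_{\rm i}$ and $\cE_{\rm e}v_{\rm e}$ have mean
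zero on each of these cubes. Poincar\'e's inequality on the cubes gives
\[
 \|v\|_{U_r}^2\le C(tr)^2\bigl(\|\nabla\cE_{\rm i}v_{\rm i}\|^2
 +\|\nabla\cE_{\rm e}v_{\rm e}\|^2\bigr)\le C'(tr)^2\|v\|_1^2 .
\]
It remains to choose $t$ with $C't^2\le\eps^2$.
\end{proof}

\section{Self-adjoint operators with interactions on Lipschitz hypersurfaces}
\label{sec:op}

We now define a family of interface conditions which allows us to treat all pairs
from the introduction at once. We then prove the estimate that takes the place of
elliptic regularity.

\subsection{Notations and definition of the operators}\label{sec:def}

Fix $V$ as in \eqref{hypV} and a measurable function $a$ on $\dR^n$ whose values are
real symmetric $n\times n$ matrices with $c_0\le a\le c_0^{-1}$, where $c_0\in(0,1]$.
Let $Y$ be a subspace of $\dC^2$ with orthogonal projection $P_Y$, and let
$B\in L^q(\Sigma;\dC^{2\times2})$ have Hermitian values, with pointwise operator norm
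$|B|$. For every $\eps>0$ we have
\begin{equation}\label{small}
 \int_{\dR^n}|V||u|^2+\int_\Sigma|B||\tau u|^2\,d\sigma
 \le\eps\|\nabla u\|^2+C_\eps\|u\|^2,\qquad u\in\cH^1.
\end{equation}
For the first term apply \eqref{hypV} to $\cE_ju_j$. For the second use Ehrling's
lemma and the compactness of $|B|^{1/2}\tau$ from Lemma~\ref{lem:cwikel}. Hence the form
\[
 \fra_B[u,v]=(a\nabla u,\nabla v)+\int_{\dR^n}Vu\overline v
 -\int_\Sigma\langle B\tau u,\tau v\rangle\,d\sigma,\qquad u,v\in\cH^1,
\]
is closed and semi-bounded, and so is its restriction to the closed subspace
$\cH^1_Y=\{u\in\cH^1:\tau u\in Y\text{ a.e.\ on }\Sigma\}$.

\begin{dfn}
$A_{Y,B}$ is the self-adjoint operator in $L^2(\dR^n)$ associated with the
restriction of $\fra_B$ to $\cH^1_Y$.
\end{dfn}

If $Y_0$ is spanned by $(1,1)$, then $\cH^1_{Y_0}=H^1(\dR^n)$. Thus, for $a=I$,
\begin{equation}\label{examples}
 \Af=A_{Y_0,0},\qquad A_{\delta,\alpha}=A_{Y_0,\frac\alpha2I},\qquad
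 A_{\delta',\beta}=A_{\dC^2,\frac2\beta(I-P_{Y_0})}.
\end{equation}
We call $A_{Y,B}$ \emph{normalized} if
\begin{equation}\label{normal}
 \fra_B[u,u]\ge\tfrac{c_0}2\|\nabla u\|^2+\|u\|^2,\qquad u\in\cH^1.
\end{equation}
By \eqref{small} this is achieved by adding a constant to $V$, which only shifts the
spectral parameter. One constant serves for all $B$ such that $|B|$ is dominated by a
given function in $L^q(\Sigma)$.

Multiplication by a real bounded Lipschitz function $\chi$ on $\dR^n$ preserves
$\cH^1_Y$, and the product rule gives
\begin{equation}\label{ims}
 \fra_B[\chi u,\chi u]=\Real\fra_B[u,\chi^2u]+(a\,u\nabla\chi,u\nabla\chi),
 \qquad u\in\cH^1.
\end{equation}

\subsection{Resolvent powers near the hypersurface}

All later results depend on the following proposition.

\begin{prop}\label{prop:layer}
Let $A=A_{Y,B}$ be normalized and let $m\in\dN$. There is a $C$, depending only on
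$\Sigma$, $c_0$ and $m$, such that for each $r=2^{-J}$, $J\in\dN$, there is a closed
subspace $\cL_r(A)\subset L^2(\dR^n)$ of codimension at most $Cr^{-d}$ on which
\begin{align}
 \|A^{-k}f\|_{U_{2r}}&\le Cr^{2k}\|f\|,&&k=0,\dots,m,\label{layer0}\\
 \|\chi_rA^{-k}f\|_1&\le Cr^{2k-1}\|f\|,&&k=1,\dots,m.\label{layer1}
\end{align}
\end{prop}

\begin{proof}
For $u\in\dom A$ and $t>0$, \eqref{normal} and \eqref{ims} give
\[
 \tfrac{c_0}2\|\chi_tu\|_1^2\le\|Au\|_{U_{2t}}\|u\|_{U_{2t}}
 +c_0^{-1}t^{-2}\|u\|^2_{U_{2t}}.
\]
This yields the Caccioppoli inequality
\begin{equation}\label{cacc}
 t\|\chi_tu\|_1\le C_1\bigl(\|u\|_{U_{2t}}+t^2\|Au\|_{U_{2t}}\bigr),
\end{equation}
where $C_1$ depends only on $c_0$. Fix $\eps=4^{-m-1}/C_1$ and write $u_k=A^{-k}f$.
Let $\cL_r(A)$ be the set of all $f$ such that
\[
 \chi_tu_k\in\cM_{\eps,t}\qquad\text{for }k=1,\dots,m\text{ and }t=2^{-1},\dots,2^{-J}.
\]
This is a closed subspace of codimension at most
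$mC_\eps\sum_{j=1}^J2^{jd}\le2mC_\eps r^{-d}$. For $f\in\cL_r(A)$ and these values of
$k$ and $t$, Lemma~\ref{lem:poincare} and \eqref{cacc} give
\[
 \|u_k\|_{U_t}=\|\chi_tu_k\|_{U_t}
 \le\eps C_1\bigl(\|u_k\|_{U_{2t}}+t^2\|u_{k-1}\|_{U_{2t}}\bigr).
\]
Multiply by $t^{-2k}$ and sum over $k$. In terms of
$E(t)=\sum_{k=0}^mt^{-2k}\|u_k\|_{U_t}$ we obtain
\[
 E(t)\le\|f\|+2\cdot4^m\eps C_1E(2t)=\|f\|+\tfrac12E(2t).
\]
Since $A\ge1$, we have $E(1)\le(m+1)\|f\|$. By induction $E(2^{-j})\le(m+1)\|f\|$ for
$j=0,\dots,J$. The case $j=J-1$ gives \eqref{layer0}, and then \eqref{layer1}
follows from \eqref{cacc}.
\end{proof}

\section{Resolvent power differences in $\sS_{p,\infty}$-classes and wave operators}
\label{sec:est}

In the rest of the paper we compare two operators with the same $a$ and $V$. We use
the notation
\begin{equation}\label{pair}
\begin{gathered}
 H=A_{Y,B},\qquad K=A_{Y',B'},\qquad W=B-B',\\
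 \theta=\begin{cases}0,&Y\ne Y',\\1,&Y=Y',\end{cases}\qquad
 \mu=2l+\theta,\qquad p=\frac d\mu .
\end{gathered}
\end{equation}
In view of \eqref{examples}, the next theorem and its corollary contain Theorem~A.

\begin{thm}\label{thm:est}
For all $l\in\dN$ and $\lambda\in\rho(H)\cap\rho(K)$ one has
$D_l(\lambda)\in\sS_{p,\infty}$. If $H$ and $K$ are normalized, then they satisfy the
assumptions of Lemma~\ref{lem:shift}. If in addition $\theta=1$, then
\begin{equation}\label{Wbound}
 \|D_l(0)\|_{p,\infty}\le C\|W\|_{L^q},
\end{equation}
where $C$ depends only on $\Sigma$, $c_0$, $q$ and $l$.
\end{thm}

\begin{proof}
We may assume that $H$ and $K$ are normalized. Fix $i,j\in\dN_0$ and put $m=i+j+1$.
For $f,g\in L^2(\dR^n)$ let $v=K^{-j-1}f$ and $u=H^{-i-1}g$. Then
\begin{equation}\label{green}
 (T_{i,j}f,g)=(Kv,u)-(v,Hu).
\end{equation}
Let $r=2^{-J}$, $J\in\dN$, and take $f\in\cL_r(K)$ and $g\in\cL_r(H)$ of norm one.

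Suppose first that $\theta=0$. Put $\chi=\chi_{r/2}$ and $\eta=1-\chi$. The functions
$\eta u$ and $\eta v$ vanish near $\Sigma$ and hence belong to both form domains. So
\[
 (Kv,\eta u)-(\eta v,Hu)=\fra_{B'}[v,\eta u]-\fra_B[\eta v,u]
 =(a\nabla v,u\nabla\eta)-(a\,v\nabla\eta,\nabla u),
\]
and \eqref{green} becomes
\[
 (T_{i,j}f,g)=(Kv,\chi u)-(\chi v,Hu)-(a\nabla v,u\nabla\chi)+(a\,v\nabla\chi,\nabla u).
\]
All four integrals extend over $U_r$. By Proposition~\ref{prop:layer} the
$L^2(U_r)$-norms of $Kv$, $\nabla v$, $v$ are $O(r^{2j})$, $O(r^{2j+1})$,
$O(r^{2j+2})$, respectively. The same holds for $Hu$, $\nabla u$, $u$ with $i$ in
place of $j$. As $|\nabla\chi|\le2/r$, we get $|(T_{i,j}f,g)|\le Cr^{2m}$.

Now let $\theta=1$. Then $u$ and $v$ lie in the common form domain, and
\begin{equation}\label{green1}
 (T_{i,j}f,g)=\fra_{B'}[v,u]-\fra_B[v,u]=\int_\Sigma\langle W\tau v,\tau u\rangle\,d\sigma.
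\end{equation}
By Lemma~\ref{lem:cwikel} there is a closed subspace of $\cH^1$ of codimension at most
$r^{-d}$ on which $|W|^{1/2}\tau$ has norm at most $C\|W\|_{L^q}^{1/2}r^{1/2}$. We
require in addition that $\chi_rv$ and $\chi_ru$ belong to it. This imposes at most
$r^{-d}$ further continuous linear conditions on each of $f$ and $g$. Since
$\tau v=\tau(\chi_rv)$ and $\tau u=\tau(\chi_ru)$, \eqref{layer1} gives
\[
 |(T_{i,j}f,g)|\le C\|W\|_{L^q}\,r\,\|\chi_rv\|_1\|\chi_ru\|_1
 \le C\|W\|_{L^q}\,r^{2m+1}.
\]

In both cases \eqref{codim} shows that
$s_k(T_{i,j})\le C\|W\|_{L^q}^\theta\,2^{-J(2m+\theta)}$ whenever $k\ge C2^{Jd}$. For
the finitely many remaining $k$ we use $\|T_{i,j}\|\le C\|W\|_{L^q}^\theta$. This is
trivial for $\theta=0$, and for $\theta=1$ it follows from \eqref{green1},
Lemma~\ref{lem:cwikel} and \eqref{normal}. Thus
\[
 \|T_{i,j}\|_{d/(2m+\theta),\infty}\le C\|W\|_{L^q}^\theta ,
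\]
with $C$ depending only on $\Sigma$, $c_0$, $q$ and $m$. All assertions now follow
from \eqref{tele} and \eqref{shift0}.
\end{proof}

\begin{cor}\label{cor:wave}
The wave operators of the pair $\{H,K\}$ exist and are complete. In particular, the
absolutely continuous parts of $H$ and $K$ are unitarily equivalent.
\end{cor}

\begin{proof}
Normalize $H$ and $K$ and choose $l$ with $p<1$. Then $H^{-l}-K^{-l}$ is of trace
class, and the Birman--Kato theorem \cite[Theorem~X.4.8]{K95} applies.
\end{proof}

\section{Spectral asymptotics of resolvent power differences}\label{sec:asy}

In this section we prove Theorems~B and C in a more general form. We keep the
notation \eqref{pair} and assume that for $\sigma$-almost every $x\in\Sigma$ there is a
matrix, denoted by $a(x)$, such that
\begin{equation}\label{leb}
 \lim_{h\to0}h^{-n}\int_{|z-x|<h}|a(z)-a(x)|\,dz=0.
\end{equation}
This holds, for example, if $a$ is continuous at the points of $\Sigma$. On $\Sigma$ put
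\[
 a_\nu=a\nu\cdot\nu,\qquad
 Q=\begin{cases}P_Y-P_{Y'},&\theta=0,\\ P_YWP_Y,&\theta=1,\end{cases}
\]
and define
\begin{equation}\label{Cpm}
 C_\pm=\frac{\omega_d}{(2\pi)^d}\int_\Sigma
 \frac{a_\nu^{(1-\theta p)/2}}{\sqrt{\det a}}\;\tr\,(G_{l,\theta}\otimes Q)_\pm^p\,d\sigma .
\end{equation}
These numbers are finite because $p<q$. In Sections~\ref{sec:resc}--\ref{sec:traces}
we assume that $H$ and $K$ are normalized and, if $\theta=1$, that $W$ is bounded.

\subsection{Rescaled resolvents}\label{sec:resc}

For $0<h\le1$ we introduce
\[
 R_H=(h^2H+1)^{-1},\qquad R_K=(h^2K+1)^{-1},\qquad Z_h=h^{-\theta}(R_H-R_K)
\]
and the self-adjoint operator
\begin{equation}\label{Xh}
 X_h=h^{-\mu}D_l(-h^{-2})=\sum_{i+j=l-1}R_H^iZ_hR_K^j .
\end{equation}
Our aim is to find the limit of $h^dN_\pm(s,X_h)$ as $h\to0$.

It is useful to allow sources on $\Sigma$ as well. Let
$\cK=L^2(\dR^n)\oplus L^2(\Sigma;\dC^2)$, let $P$ be the projection onto the first
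summand, and extend operators in $L^2(\dR^n)$ to $\cK$ by zero. For $u,v\in\cH^1$ put
\begin{gather*}
 \|u\|_{1,h}^2=\|u\|^2+h^2\|\nabla u\|^2,\qquad \iota_hu=(u,h^{1/2}\tau u)\in\cK,\\
 \frb_h^H[u,v]=h^2\fra_B[u,v]+(u,v).
\end{gather*}
By \eqref{trace} and \eqref{normal}, $\|\iota_hu\|\le C\|u\|_{1,h}$ and
$\frb^H_h[u,u]\ge\frac{c_0}2\|u\|_{1,h}^2$. Hence for $F\in\cK$ there is a unique
$u\in\cH^1_Y$ with
\begin{equation}\label{source}
 \frb_h^H[u,v]=(F,\iota_hv),\qquad v\in\cH^1_Y,
\end{equation}
and $\|u\|_{1,h}\le C\|F\|$ uniformly in $h$. Setting $\cR_h^HF=\iota_hu$ we obtain a
uniformly bounded family of self-adjoint operators in $\cK$. We define $\frb_h^K$ and
$\cR_h^K$ in the same way from $Y'$ and $B'$. With $\cW=0\oplus W$ we have
\begin{equation}\label{blocks}
 R_H=P\cR_h^HP,\quad R_K=P\cR_h^KP,\quad
 Z_h=\begin{cases}P(\cR_h^H-\cR_h^K)P,&\theta=0,\\
 P\cR_h^H\cW\cR_h^KP,&\theta=1.\end{cases}
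\end{equation}
Only the last formula needs a comment. For $\theta=1$ and $v\in\cH^1_Y$,
\[
 \frb_h^H[Z_hf,v]=h^{-1}(\frb_h^K-\frb_h^H)[R_Kf,v]
 =h(W\tau R_Kf,\tau v)_\Sigma=(\cW\cR_h^Kf,\iota_hv).
\]
It follows that, for both values of $\theta$,
\begin{equation}\label{unif}
 \|Z_hf\|_{1,h}+\|X_hf\|_{1,h}\le C\|f\|.
\end{equation}

The next lemma says that $X_h$ is concentrated at distance $O(h)$ from $\Sigma$ and at
frequencies $O(1/h)$. For $L\ge1$ consider the contraction
\[
 \Pi_{h,L}=1_{U_{Lh}}\,e^{(h/L)^2\Delta},
\]
where $e^{t\Delta}$ is the free heat semigroup on $\dR^n$.

\begin{lem}\label{lem:loc}
For each integer $k>p+1$ there is a $C$, independent of $h$ and $L$, such that
\[
 h^d\bigl|\tr X_h^k-\tr\bigl(\Pi_{h,L}X_h^k\Pi_{h,L}^*\bigr)\bigr|\le CL^{-1/4}.
\]
\end{lem}

\begin{proof}
Let $\eta=1-\chi_{Lh/2}$. Suppose that $u\in\cH^1$ and $g\in L^2(\dR^n)$ satisfy
$\frb_h^H[u,v]=(g,v)$ for all $v\in\cH^1$ vanishing near $\Sigma$. Taking $v=\eta^2u$ and
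using \eqref{ims} we find
\[
 \|\eta u\|^2\le\frb_h^H[\eta u,\eta u]\le\|\eta g\|\,\|\eta u\|+CL^{-2}\|u\|^2,
\]
so that $\|\eta u\|\le\|\eta g\|+CL^{-1}\|u\|$. This applies to $u=Z_hf$ with $g=0$,
because $\frb_h^H[\cdot,v]=\frb_h^K[\cdot,v]$ for such $v$. It also applies to $u=R_Hg$.
Induction on $i$ and \eqref{unif} give $\|\eta R_H^iZ_h\|\le C/L$ for $i<l$. Since
$\eta=1$ outside $U_{Lh}$, we conclude that $\|(1-1_{U_{Lh}})X_h\|\le C/L$.

Next, the inequality $1-e^{-t^2}\le t^{1/4}$ and \eqref{quarter} imply
\[
 \|(I-e^{(h/L)^2\Delta})u\|\le(h/L)^{1/4}\|u\|_{H^{1/4}(\dR^n)}\le CL^{-1/4}\|u\|_{1,h}.
\]
Together with \eqref{unif} this shows that $\|(I-\Pi)X_h\|\le CL^{-1/4}$, where
$\Pi=\Pi_{h,L}$.

By \eqref{unif} and \eqref{shift1}, $s_j(X_h)\le C\min\{1,(h^dj)^{-1/p}\}$. As $k-1>p$,
the trace norm of $X_h^{k-1}$ is at most $Ch^{-d}$. The lemma now follows from
\[
 X_h^k-\Pi X_h^k\Pi^*=(I-\Pi)X_h\cdot X_h^{k-1}+\Pi X_h^{k-1}\cdot\bigl((I-\Pi)X_h\bigr)^*.
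 \qedhere
\]
\end{proof}

\subsection{The flat interface}\label{sec:flat}

Let $x\in\Sigma$ be a point at which $\nu$, $a$ and $W$ are defined. Choose an
orthogonal matrix $\Gamma$ with $\Gamma e_n=\nu(x)$, where $e_n=(0,\dots,0,1)$, and write
\[
 a_0=\Gamma^\top a(x)\Gamma=\begin{pmatrix}a'&b\\ b^\top&a_\nu\end{pmatrix},\qquad
 S=a'-a_\nu^{-1}bb^\top .
\]
The $d\times d$ matrix $S$ is positive definite, and $\det S=a_\nu^{-1}\det a(x)$.

We repeat the construction of Section~\ref{sec:resc} with $h=1$ for the hyperplane
$\Sigma_0=\{y_n=0\}$. That is, we use the space
$\cK_0=L^2(\dR^n)\oplus L^2(\Sigma_0;\dC^2)$, the trace
$\tau_0u=(u(\cdot,0-),u(\cdot,0+))$, the map $\iota_0u=(u,\tau_0u)$ and the form
\[
 \frb_0[u,v]=(a_0\nabla u,\nabla v)+(u,v),\qquad u,v\in H^1(\dR^n\setminus\Sigma_0).
\]
Problem \eqref{source} with the constraints $\tau_0u\in Y$ and $\tau_0u\in Y'$ defines
$\cR_0^H$ and $\cR_0^K$, respectively. With $\cW_0=0\oplus W(x)$, formulae
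\eqref{blocks} and the sum in \eqref{Xh} then define operators $Z_0$ and $X_0$ in
$L^2(\dR^n)$. They commute with translations along $\Sigma_0$. So the Fourier transform
in $y'$ decomposes $X_0$ into operators $X(x,\xi)$ in $L^2(\dR)$, $\xi\in\dR^d$.

\begin{lem}\label{lem:fibre}
The operator $X(x,\xi)$ is unitarily equivalent to
\[
 a_\nu^{-\theta/2}\,(1+S\xi\cdot\xi)^{-\mu/2}\;G_{l,\theta}\otimes Q(x).
\]
\end{lem}

\begin{proof}
Put $\kappa=(1+S\xi\cdot\xi)/a_\nu$ and $c=b\cdot\xi/a_\nu$. Completing the square, we see
that the fibre of $\frb_0$ is $a_\nu\int(|u'+icu|^2+\kappa|u|^2)\,dt$. The unitary map
$u\mapsto w$ with $w(t)=(e^{-ict}u(-t),e^{ict}u(t))$ turns it into
$a_\nu\int_0^\infty(|w'|^2+\kappa|w|^2)\,dt$, and it turns $\tau_0u$ into $w(0)$.

Let $\Lambda_Y$ be $-d^2/dt^2$ in $L^2((0,\infty);\dC^2)$ with the Neumann condition for
$P_Yw$ and the Dirichlet condition for $(I-P_Y)w$. The fibre of $P\cR_0^HP$ is
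$a_\nu^{-1}(\Lambda_Y+\kappa)^{-1}$, and $(\Lambda_Y+\kappa)^{-1}$ has the kernel
\[
 \frac1{2\sqrt\kappa}\Bigl(e^{-\sqrt\kappa|s-t|}I+e^{-\sqrt\kappa(s+t)}(2P_Y-I)\Bigr).
\]
Let $G(\kappa)$ be the operator with kernel \eqref{Gdef}. If $\theta=0$, then
differentiation in $\kappa$ shows that the fibre of $X_0$ is
\[
 a_\nu^{-l}\bigl[(\Lambda_Y+\kappa)^{-l}-(\Lambda_{Y'}+\kappa)^{-l}\bigr]
 =a_\nu^{-l}G(\kappa)\otimes Q(x).
\]

Let $\theta=1$ and $\gamma_\kappa(t)=\kappa^{-1/2}e^{-\sqrt\kappa t}$. The solution of
the fibre problem with a boundary source $g\in\dC^2$ is $a_\nu^{-1}\gamma_\kappa P_Yg$.
Since $\cR_0^H=\cR_0^K$ is self-adjoint, the fibre of $Z_0$ is
$a_\nu^{-2}(\cdot,\gamma_\kappa)\gamma_\kappa\otimes Q(x)$. The function
$\gamma_\kappa P_Y$ is the above resolvent kernel at $s=0$, so the resolvent identity gives
\[
 (\Lambda_Y+\kappa)^{-j}\gamma_\kappa P_Y=\frac{(-\partial_\kappa)^j\gamma_\kappa}{j!}\,P_Y .
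\]
By Leibniz' rule for $\gamma_\kappa(s)\gamma_\kappa(t)$, the fibre of $X_0$ is
$a_\nu^{-l-1}G(\kappa)\otimes Q(x)$.

Finally, the dilation $t\mapsto\sqrt\kappa\,t$ shows that $G(\kappa)$ is unitarily
equivalent to $\kappa^{-\mu/2}G_{l,\theta}$, and
$a_\nu^{-l-\theta}\kappa^{-\mu/2}=a_\nu^{-\theta/2}(1+S\xi\cdot\xi)^{-\mu/2}$.
\end{proof}

The signs of the eigenvalues of finite rank Hankel operators are known, see
\cite{Y15}. In our case there is a short argument.

\begin{lem}\label{lem:G}
$G_{l,\theta}$ has $\lceil l/2\rceil$ positive and $\lfloor l/2\rfloor$ negative
eigenvalues.
\end{lem}

\begin{proof}
The kernel is $e^{-s-t}$ times a real polynomial in $s+t$ of degree $l-1$ with
positive leading coefficient. Write this polynomial as $\sum_{i,j=0}^{l-1}g_{ij}s^it^j$.
The functions $t^je^{-t}$ are linearly independent, so $G_{l,\theta}$ has as many
eigenvalues of each sign as the matrix $(g_{ij})$. Now $g_{ij}=0$ for $i+j>l-1$ and
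$g_{ij}>0$ for $i+j=l-1$. The other entries can be shrunk to zero without changing the
determinant, which is non-zero, and hence without changing the signature. The
resulting antidiagonal matrix has the stated signature.
\end{proof}

\subsection{Convergence to the flat interface}\label{sec:blow}

We work in the coordinates of a chart $(O,\varphi)$. Call
$x=(x',\varphi(x'))\in\Sigma\cap O$ \emph{regular} if \eqref{leb} holds at $x$,
$\varphi$ is differentiable at $x'$, and $x'$ is a Lebesgue point of $\nabla\varphi$
and of $W(\cdot,\varphi(\cdot))$. By the theorems of Rademacher and Lebesgue, almost
every point is regular. Fix such a point and put
\begin{gather*}
 \Phi_h(z)=z+\Bigl(\frac{\varphi(x'+hz')-\varphi(x')}h-\nabla\varphi(x')\cdot z'\Bigr)e_n,\\
 \Psi_h(y)=x+h\,\Phi_h(\Gamma y).
\end{gather*}
The maps $\Phi_h$ fix the origin, preserve volume and are bi-Lipschitz uniformly in $h$.
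As $h\to0$, they tend to the identity pointwise, and $D\Phi_h\to I$ locally in measure.
The map $\Psi_h$ sends $\Sigma_0$ onto the graph of $\varphi$ and $\{y_n<0\}$ onto the
region below it. Let $h^dj_h$ be its surface Jacobian on $\Sigma_0$, and put
\[
 a_h=M_h^{-1}(a\circ\Psi_h)M_h^{-\top},\qquad M_h=h^{-1}D\Psi_h .
\]
The functions $j_h$ and $a_h$ are uniformly bounded. Since $x$ is regular,
\begin{equation}\label{meas}
 a_h\to a_0\ \text{ on }\dR^n,\qquad j_h\to1\ \text{ and }\ W\circ\Psi_h\to W(x)
 \ \text{ on }\Sigma_0,
\end{equation}
locally in measure. Define a unitary operator $I_h$ in $L^2(\dR^n)$ and uniformly
bounded operators $J_h:\cK_0\to\cK$ by
\[
 I_hf=h^{-n/2}f\circ\Psi_h^{-1},\qquad
 J_h(f,g)=\bigl(I_hf,\ 1_{\Sigma\cap O}\,h^{-d/2}g\circ\Psi_h^{-1}\bigr).
\]

\begin{prop}\label{prop:blow}
At every regular point, $I_h^{-1}X_hI_h\to X_0$ strongly as $h\to0$.
\end{prop}

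\begin{proof}
For uniformly bounded operators $T_h$ in $\cK$ and a bounded operator $T_0$ in $\cK_0$
write $T_h\rightsquigarrow T_0$ if $\|T_hJ_hF-J_hT_0F\|\to0$ for all $F\in\cK_0$. This
relation is preserved under sums and products. Clearly $P\rightsquigarrow P$. If
$\theta=1$, then $\cW\rightsquigarrow\cW_0$ by \eqref{meas} and dominated convergence.
In view of \eqref{Xh} and \eqref{blocks} it remains to prove
$\cR_h^H\rightsquigarrow\cR_0^H$; the proof for $K$ is identical.

By density we may assume that $F=(f,g)$ has bounded support. Write
$\cR_0^HF=\iota_0u_0$ and $\cR_h^HJ_hF=\iota_hu_h$. For large $M$ choose a Lipschitz
function $\chi$ with $0\le\chi\le1$ and $|\nabla\chi|\le2/M$, which is supported in the
ball $U=\{|y|<2M\}$ and equals one for $|y|\le M$, in particular on the support of $F$.
For small $h$ we have $\Psi_h(U)\subset O$. Then $I_h(\chi u_0)\in\cH^1_Y$ and
$\iota_hI_h(\chi u_0)=J_h\iota_0(\chi u_0)$. Put
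\[
 v_h=u_h-I_h(\chi u_0)\in\cH^1_Y,\qquad w_h=I_h^{-1}v_h .
\]
On $U\cap\Sigma_0$ we have $\tau_0w_h\in Y$, and
\[
 \|w_h\|_{H^1(U\setminus\Sigma_0)}+\|\tau_0w_h\|_{U\cap\Sigma_0}\le C\|v_h\|_{1,h}
\]
with $C$ independent of $h$ and $M$.

Below, $o(1)$ refers to $h\to0$ with $M$ fixed. By \eqref{meas} and dominated
convergence, $(j_h-1)g$ and $(a_h-a_0)\nabla(\chi u_0)$ tend to zero in $L^2$. A change
of variables and the equation for $u_0$, tested with $\chi w_h$, therefore give
\[
 (J_hF,\iota_hv_h)=(f,w_h)+(j_hg,\tau_0w_h)_{\Sigma_0}
 =\frb_0[u_0,\chi w_h]+o(1)\|v_h\|_{1,h}.
\]
By \eqref{small} and the Cauchy--Schwarz inequality, the terms containing $V$ and $B$
in $\frb_h^H[u,v]$ are bounded by $(\eps+C_\eps h^2)\|u\|_{1,h}\|v\|_{1,h}$ for every
$\eps>0$. Since $\|I_h(\chi u_0)\|_{1,h}$ stays bounded, we get
\begin{align*}
 \frb_h^H[I_h(\chi u_0),v_h]
 &=(a_h\nabla(\chi u_0),\nabla w_h)+(\chi u_0,w_h)+o(1)\|v_h\|_{1,h}\\
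 &=\frb_0[\chi u_0,w_h]+o(1)\|v_h\|_{1,h}.
\end{align*}
We subtract the two relations and use \eqref{source}. This gives
\[
 \frb_h^H[v_h,v_h]=(a_0\nabla u_0,w_h\nabla\chi)-(a_0\,u_0\nabla\chi,\nabla w_h)
 +o(1)\|v_h\|_{1,h}.
\]
Coercivity yields $\limsup_{h\to0}\|v_h\|_{1,h}\le C\|F\|/M$. Finally,
\[
 \cR_h^HJ_hF-J_h\cR_0^HF=\iota_hv_h+J_h\iota_0(\chi u_0-u_0),
\]
and $\iota_0(\chi u_0-u_0)\to0$ in $\cK_0$ as $M\to\infty$. This proves the claim.
\end{proof}

\subsection{Traces and counting functions}\label{sec:traces}

Strong convergence does not by itself imply convergence of traces. After the
regularization in Lemma~\ref{lem:loc}, however, the trace is an integral of uniformly
bounded matrix elements, and dominated convergence can be used.

\begin{prop}\label{prop:moments}
For each integer $k>p+1$,
\[
 \lim_{h\to0}h^d\tr X_h^k=\frac1{(2\pi)^d}\int_\Sigma\int_{\dR^d}\tr X(x,\xi)^k\,d\xi\,d\sigma(x).
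\]
\end{prop}

\begin{proof}
Fix $L\ge1$. Let $g_L$ be the Gaussian convolution kernel of $e^{L^{-2}\Delta}$, and
put $\psi_{z,h}=h^{-n/2}g_L((\cdot-z)/h)$, so that $\|\psi_{z,h}\|=\|g_L\|$. Then
$(\Pi_{h,L}f)(z)=h^{-n/2}1_{U_{Lh}}(z)(f,\psi_{z,h})$. Expanding $X_h$ in eigenvectors we get
\begin{equation}\label{coherent}
 h^d\tr\bigl(\Pi_{h,L}X_h^k\Pi_{h,L}^*\bigr)
 =\frac1h\int_{U_{Lh}}(X_h^k\psi_{z,h},\psi_{z,h})\,dz .
\end{equation}
We split the integral by a finite partition of unity near $\Sigma$ subordinate to the
charts. Let $\zeta\in C_0^\infty(O)$ be one of its members. With $x=(x',\varphi(x'))$ and
$z=x+hte_n$, the corresponding part of \eqref{coherent} equals
\begin{equation}\label{piece}
 \int_{\dR^d}\int_\dR\zeta(z)\,1_{U_{Lh}}(z)\,(X_h^k\psi_{z,h},\psi_{z,h})\,dt\,dx'.
\end{equation}
For small $h$ the integrand is uniformly bounded, and it vanishes unless $x'$ lies in a
fixed bounded set and $|t|\le(1+\|\nabla\varphi\|_\infty)L$. If $x\notin O$, it tends to zero.

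Let $x\in O$ be regular and put $\nu_n=\nu(x)\cdot e_n>0$. Since $\varphi$ is
differentiable at $x'$, we have $h^{-1}\dist(z,\Sigma)\to|t|\nu_n$. Moreover, $g_L$ is
radial, so
\[
 (I_h^{-1}\psi_{z,h})(y)=g_L\bigl(\Phi_h(\Gamma y)-te_n\bigr)
 \longrightarrow g_L(y-t\Gamma^\top e_n)
\]
pointwise. The convergence also holds in $L^2$, because all these functions have the
same norm. The last component of $t\Gamma^\top e_n$ is $s=t\nu_n$, and $X_0$ commutes with
translations along $\Sigma_0$. Hence Proposition~\ref{prop:blow} gives
\[
 (X_h^k\psi_{z,h},\psi_{z,h})\to(X_0^kg_{L,s},g_{L,s}),\qquad g_{L,s}=g_L(\cdot-se_n).
\]
As $d\sigma=dx'/\nu_n$, we have $dt\,dx'=ds\,d\sigma$. By dominated convergence,
\eqref{piece} tends to
\begin{multline}\label{limitL}
 \int_\Sigma\zeta(x)\int_{-L}^L(X_0^kg_{L,s},g_{L,s})\,ds\,d\sigma(x)\\
 =\frac1{(2\pi)^d}\int_\Sigma\zeta(x)\int_{\dR^d}e^{-2|\xi|^2/L^2}
 \tr\bigl(\pi_LX(x,\xi)^k\pi_L^*\bigr)\,d\xi\,d\sigma(x),
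\end{multline}
where $\pi_L=1_{(-L,L)}e^{L^{-2}d^2/dt^2}$ in $L^2(\dR)$. The equality is Plancherel's
theorem in $y'$, applied to the Gaussian $g_{L,s}$, which is a product of a function of
$y'$ and a function of $y_n$.

The contractions $\pi_L$ tend strongly to $I$ as $L\to\infty$. By Lemma~\ref{lem:fibre},
$X(x,\xi)^k$ has finite rank and trace norm at most $C(1+|\xi|)^{-k\mu}$, and $k\mu>d$.
So we may let $L\to\infty$ under the integral in \eqref{limitL}. Summation over the
partition of unity and Lemma~\ref{lem:loc} complete the proof.
\end{proof}

For $s>0$ put
\[
 F_\pm(s)=\frac1{(2\pi)^d}\int_\Sigma\int_{\dR^d}N_\pm\bigl(s,X(x,\xi)\bigr)\,d\xi\,d\sigma(x).
\]
By Lemma~\ref{lem:fibre} the inner integral is a sum of volumes of ellipsoids. Writing
$\lambda_j^\pm=\lambda_j^\pm(G_{l,\theta}\otimes Q(x))$, we find
\[
 s^pF_\pm(s)=\frac{\omega_d}{(2\pi)^d}\int_\Sigma\sqrt{\frac{a_\nu}{\det a}}\,
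 \sum_j\Bigl(\bigl(a_\nu^{-\theta/2}\lambda_j^\pm\bigr)^{2/\mu}-s^{2/\mu}\Bigr)_+^{d/2}d\sigma .
\]
Thus $F_\pm$ is continuous, and comparison with \eqref{Cpm} shows that
\begin{equation}\label{Flimit}
 \lim_{s\to0}s^pF_\pm(s)=C_\pm .
\end{equation}

\begin{cor}\label{cor:count}
For every $s>0$ one has $\lim_{h\to0}h^dN_\pm(s,X_h)=F_\pm(s)$.
\end{cor}

\begin{proof}
Let $\mathsf m_h$ be $h^d$ times the counting measure of the non-zero eigenvalues of
$X_h$. Let $\mathsf m$ be the measure on $\dR\setminus\{0\}$ with
$\mathsf m\{t:\pm t>s\}=F_\pm(s)$. All these measures are carried by one bounded
interval. Fix an even $k_0>p+1$. By Proposition~\ref{prop:moments}, all moments of the
finite positive measures $t^{k_0}\mathsf m_h$ converge to those of $t^{k_0}\mathsf m$.
The Weierstrass theorem implies weak convergence. Since $\mathsf m$ has no atoms, we
may integrate the bounded functions $t^{-k_0}1_{\{\pm t>s\}}$ and pass to the limit.
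\end{proof}

\subsection{The asymptotic formula}

We return to a fixed spectral parameter and drop the temporary assumptions on $H$, $K$
and $W$.

\begin{thm}\label{thm:asy}
Let $H$, $K$ and $p$ be as in \eqref{pair}, and assume \eqref{leb}. Then for all
$l\in\dN$ and $\lambda\in\rho(H)\cap\rho(K)$ the operator $D=D_l(\lambda)$ satisfies
\eqref{weyl} with the constants \eqref{Cpm}.
\end{thm}

\begin{proof}
Add a constant to $V$ so that \eqref{normal} holds for all matrix functions whose norm
is dominated by $|B|+|B'|$. We first prove that
\begin{equation}\label{goal}
 \lim_{t\to0}t^pN_\pm\bigl(t,D_l(0)\bigr)=C_\pm .
\end{equation}

Suppose that $\theta=0$ or that $W$ is bounded. Write $h^{-\mu}D_l(0)=X_h+X_h'$. By
Theorem~\ref{thm:est} and \eqref{shift2}, $s_k(X_h')\le C(h^dk)^{-(\mu+2)/d}$ whenever
$h^dk\ge1$. Consequently
\[
 h^dN(s,X_h')\le1+Cs^{-p'},\qquad s>0,\qquad\text{where } p'=\frac d{\mu+2}<p.
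\]
Fix $s,\eps\in(0,1)$ and substitute $t=sh^\mu$. Then
\[
 t^pN_\pm\bigl(t,D_l(0)\bigr)=s^ph^dN_\pm(s,X_h+X_h').
\]
By \eqref{fan} and Corollary~\ref{cor:count}, all limit points of this quantity as
$t\to0$ lie between
\[
 s^pF_\pm\bigl((1+\eps)s\bigr)-s^p\bigl(1+C(\eps s)^{-p'}\bigr)
 \quad\text{and}\quad
 s^pF_\pm\bigl((1-\eps)s\bigr)+s^p\bigl(1+C(\eps s)^{-p'}\bigr).
\]
The limit points do not depend on $s$ or $\eps$. As $s\to0$, the two bounds tend to
$(1+\eps)^{-p}C_\pm$ and $(1-\eps)^{-p}C_\pm$, by \eqref{Flimit} and $p'<p$. Letting
$\eps\to0$ we obtain \eqref{goal}.

Now let $\theta=1$ and let $W\in L^q$ be arbitrary. Put $W_j=W1_{\{|W|\le j\}}$ and
$H_j=A_{Y,B'+W_j}$. At each point $B'+W_j$ equals $B$ or $B'$, so $H_j$ is normalized.
The case already treated applies to $H_j^{-l}-K^{-l}$, and the corresponding constants
tend to $C_\pm$ by monotone convergence. By \eqref{Wbound},
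\[
 \|H^{-l}-H_j^{-l}\|_{p,\infty}\le C\|W-W_j\|_{L^q}\to0 .
\]
Hence Lemma~\ref{lem:BS} gives \eqref{goal}.

Since $D_l(0)$ is self-adjoint, we have $N=N_++N_-$ for it, and \eqref{weyl} is proved
for $\lambda=0$. For general $\lambda$, \eqref{shift0} gives
$s^pN(s,D_l(\lambda)-D_l(0))\to0$. Lemma~\ref{lem:BS} with $T_j=D_l(0)$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~B and C]
Let $a=I$ and use \eqref{examples}. For $\{A_{\delta,\alpha},\Af\}$ we have $\theta=1$ and
$Q=\frac\alpha2P_{Y_0}$. For $\{A_{\delta',\beta},\Af\}$ we have $\theta=0$ and
$Q=I-P_{Y_0}$. Both projections have rank one, so \eqref{Cpm} reduces to the constants
in Theorem~B.

For Theorem~C take $Y=\dC\times\{0\}$, $Y'=\{0\}$ and $B=B'=0$. Then $\theta=0$, and
$Q=P_Y$ has rank one. The operators $H$ and $K$ are the orthogonal sums of $A_{\rm N}$
and $A_{\rm D}$, respectively, with the Dirichlet operator on $\Oe$. After normalization
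the exterior parts cancel in $D_l(0)$ and in all $T_{i,j}$. So Theorem~\ref{thm:asy}
gives the assertion for $\lambda=0$, and Lemmas~\ref{lem:shift} and~\ref{lem:BS}, applied
in $L^2(\Oi)$, extend it to all $\lambda\in\rho(A_{\rm N})\cap\rho(A_{\rm D})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL11} I.~Babu\v ska and R.~Lipton, Optimal local approximation spaces for
generalized finite element methods with application to multiscale problems,
\emph{Multiscale Model. Simul.} 9 (2011), 373--406.

\bibitem{BH03} M.~Bebendorf and W.~Hackbusch, Existence of $\mathcal H$-matrix
approximants to the inverse FE-matrix of elliptic operators with
$L^\infty$-coefficients, \emph{Numer. Math.} 95 (2003), 1--28.

\bibitem{BEL} J.~Behrndt, P.~Exner and V.~Lotoreichik, Schr\"odinger operators with
$\delta$- and $\delta'$-interactions on Lipschitz surfaces and chromatic numbers of
associated partitions, \emph{Rev. Math. Phys.} 26 (2014), 1450015.

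\bibitem{BGLL} J.~Behrndt, G.~Grubb, M.~Langer and V.~Lotoreichik, Spectral asymptotics
for resolvent differences of elliptic operators with $\delta$ and
$\delta'$-interactions on hypersurfaces, \emph{J. Spectr. Theory} 5 (2015), 697--729.

\bibitem{BLL} J.~Behrndt, M.~Langer and V.~Lotoreichik, Schr\"odinger operators with
$\delta$ and $\delta'$-potentials supported on hypersurfaces, \emph{Ann. Henri
Poincar\'e} 14 (2013), 385--423. Numbering as in arXiv:1210.4709.

\bibitem{B62} M.\,Sh.~Birman, Perturbations of the continuous spectrum of a singular
elliptic operator by varying the boundary and the boundary conditions,
\emph{Vestnik Leningrad. Univ.} 17 (1962), 22--55.

\bibitem{BS80} M.\,Sh.~Birman and M.\,Z.~Solomyak, Asymptotics of the spectrum of
variational problems on solutions of elliptic equations in unbounded domains,
\emph{Funct. Anal. Appl.} 14 (1980), 267--274.

\bibitem{BS87} M.\,Sh.~Birman and M.\,Z.~Solomyak, \emph{Spectral Theory of Self-Adjoint
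Operators in Hilbert Space}, Reidel, Dordrecht, 1987.

\bibitem{Br93} R.\,M.~Brown, The trace of the heat kernel in Lipschitz domains,
\emph{Trans. Amer. Math. Soc.} 339 (1993), 889--900.

\bibitem{Cw77} M.~Cwikel, Weak type estimates for singular values and the number of bound
states of Schr\"odinger operators, \emph{Ann. of Math.} 106 (1977), 93--100.

\bibitem{FL} R.\,L.~Frank and S.~Larson, Spectral asymptotics for Robin Laplacians on
Lipschitz sets, arXiv:2410.22238.

\bibitem{Gr85} P.~Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman,
Boston, 1985.

\bibitem{G84} G.~Grubb, Singular Green operators and their spectral asymptotics,
\emph{Duke Math. J.} 51 (1984), 477--528.

\bibitem{G14} G.~Grubb, Spectral asymptotics for nonsmooth singular Green operators,
\emph{Comm. Partial Differential Equations} 39 (2014), 530--573.

\bibitem{K95} T.~Kato, \emph{Perturbation Theory for Linear Operators}, Springer,
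Berlin, 1995.

\bibitem{R23} G.~Rozenblum, Weyl asymptotics for Poincar\'e--Steklov eigenvalues in a
domain with Lipschitz boundary, \emph{J. Spectr. Theory} 13 (2023), 755--803.

\bibitem{R26} G.~Rozenblum, Spectral properties of the resolvent difference for
singularly perturbed operators, \emph{Doc. Math.} 31 (2026), 223--261.

\bibitem{Rt} G.~Rozenblum, Eigenvalue distribution for some singular spectral problems,
abstract of a talk, Math-Net.Ru, presentation file 48587.

\bibitem{St70} E.\,M.~Stein, \emph{Singular Integrals and Differentiability Properties of
Functions}, Princeton University Press, Princeton, 1970.

\bibitem{Su99} T.\,A.~Suslina, Spectral asymptotics of variational problems with elliptic
constraints in domains with piecewise smooth boundary, \emph{Russ. J. Math. Phys.} 6
(1999), 214--234.

\bibitem{Y15} D.\,R.~Yafaev, On finite rank Hankel operators, \emph{J. Funct. Anal.} 268
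(2015), 1808--1839.

\end{thebibliography}

\end{document}
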